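\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bP}{\bar\Phi}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\polylog}{polylog}

\title{Newton Sketch on Gaussian Linear Programs:\\ Polylogarithmically Many Iterations and Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known guarantees for interior point methods, with exact or sketched Hessians, allow a number of Newton steps that is polynomial in the problem size, although a few dozen steps usually suffice in practice. We prove a polylogarithmic bound in the classical Gaussian model of a random linear program, with $n\ge 3d$ constraints in $d$ variables, an arbitrary covariance and an arbitrary objective. Our main theorem states that along the central path of an explicit separable barrier, every slack changes at a polylogarithmic relative rate. It follows that, with high probability, a sketched barrier method finds the exact optimal vertex in $\polylog(n)$ iterations and $(nd+d^\omega)\polylog(n)$ operations. When $n/d$ is at most polylogarithmic, the logarithmic barrier can be used. The proof describes the law of the constraint matrix given a central point, and shows that the Newton projection is a rank-two perturbation of a projection with independent random signs.
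\end{abstract}

\section{Introduction}

The cost of a second-order method is the work per iteration times the number of iterations. The Newton Sketch of Pilanci and Wainwright~\cite{PW} reduces the first factor, for a tall $n\times d$ data matrix, to nearly the cost of reading the data. The second factor remains large in theory. Their bound for a self-concordant function is proportional to the initial gap in function value, a dependence that path following improves to about its square root~\cite{DN}. For a linear program with $n$ constraints, the barrier method takes $\widetilde O(\sqrt n)$ iterations~\cite{Ren}, and the weighted method of Lee and Sidford takes $\widetilde O(\sqrt d)$~\cite{LS}. The solvers with the best worst-case running times~\cite{CLS,vdB}, such as $\widetilde O(nd+d^{2.5})$, use data structures to spread their work over polynomially many sequential steps. Yet, as Pilanci and Wainwright recall, the number of Newton steps seen in experiments hardly depends on the problem size.

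There is a long line of attempts to explain this discrepancy. A worst-case explanation is ruled out for a broad class of long-step methods~\cite{TY}, so it is natural to study random instances, as Borgwardt did for the simplex method~\cite{Bor}. Mizuno, Todd and Ye~\cite{MTY} showed that a logarithmic iteration count would follow if the subspace defining the Newton step were freshly random at each iteration. This is a heuristic, since the iterates are determined by the data. Rigorous average-case and smoothed analyses~\cite{Ye,AJPY,HB,DST} control the accuracy needed for termination, but they keep a polynomial factor that comes from the worst-case step size. The average total curvature of the central path is $O(d)$~\cite{DMS}. We are not aware of an earlier subpolynomial iteration bound in any of these models.

In this paper, we prove a polylogarithmic bound in the Gaussian version of Borgwardt's model. Theorem~\ref{ThmPath} shows that when the path parameter is multiplied by $1+1/\polylog$, no slack changes by more than a small factor. Theorem~\ref{ThmAlg} turns this into a Newton Sketch method that reaches relative accuracy $\delta$ in $\polylog(n/\delta)$ iterations, and Corollary~\ref{CorExact} recovers the exact optimal vertex. Thus on these instances the whole sketched barrier method, and not only each of its steps, runs in nearly linear time once $n\ge d^{\omega-1}$. It needs neither data structures nor knowledge of the covariance.

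The difficulty in the proof is the dependence that the heuristic of~\cite{MTY} ignores. We handle it by a change of variables from the objective vector to the central point. This is the simplest case of the Kac--Rice formula~\cite{AW}, and we combine it with Gaussian conditioning of the kind used for message passing~\cite{Bol}. Given the central point, the constraint matrix is Gaussian with a determinantal tilt, apart from two distinguished directions. The tilt is unchanged when rows change sign, which restores enough independence. Most of the work lies in controlling the two distinguished directions at high accuracy, where the Hessian is badly conditioned.

Section~\ref{SecBack} gives background on the model, on sketches and on the probabilistic tools. Section~\ref{SecMain} states the results, and Section~\ref{SecProofs} proves them. Section~\ref{SecDisc} discusses their limitations. Three technical lemmas are proved in the appendix.

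\section{Background}
\label{SecBack}

\subsection{The Gaussian model}

We consider the linear program
\begin{equation}
\label{EqLP}
\mathrm{OPT}=\max_{x\in\R^d}\ \ip{c}{x}\quad\text{subject to}\quad \ip{a_i}{x}\le 1,\quad i=1,\dots,n .
\end{equation}
The rows $a_i$ of $A\in\R^{n\times d}$ are i.i.d.\ $N(0,\Sigma)$, where $\Sigma\succ0$ is arbitrary, and $c\neq0$ is any fixed vector. We write $\|c\|_*=\|\Sigma^{-1/2}c\|_2$. Throughout we assume $n\ge3d$. Some such assumption is needed, since the program is typically unbounded when $n/d<2$.

\subsection{Randomized sketches}

A randomized Hadamard sketch $S$ with $m$ rows can be applied to a matrix $X\in\R^{n\times d}$ in $O(nd\log n)$ operations. If $d\ge\ell^2\ge\log^2 n$ and $m$ is a sufficiently large constant multiple of $d\ell^2$, then for any fixed $X$,
\begin{equation}
\label{EqSketch}
0.9\,X^TX\preceq (SX)^T(SX)\preceq1.1\,X^TX
\end{equation}
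with probability at least $1-e^{-\ell^2}$; see Tropp~\cite{Tropp}. If $m\ge n$ we take $S=I$. We let $\omega>2$ be any exponent of a matrix multiplication algorithm, and we count arithmetic operations, comparisons and square roots.

\subsection{Probabilistic tools}

Let $\gamma$ denote the standard Gaussian density in any dimension, and let $\bP$ be the standard Gaussian upper tail. For $a\ge0$ we have $a\le\gamma(a)/\bP(a)\le a+1$. Besides Chernoff and chi-square bounds, we use the following standard facts.
\begin{enumerate}
\item[(F1)] The singular values of an $N\times d$ standard Gaussian matrix, $N\ge d$, lie within $\sqrt d+r$ of $\sqrt N$ with probability at least $1-2e^{-r^2/2}$~\cite{Ver}.
\item[(F2)] If $A$ is standard Gaussian, $h\sim N(0,I_n)$ and $T$ is a closed set of unit vectors, then $\E\min_{\|\theta\|_2=1}\max_{v\in T}v^TA\theta\ge\E\max_{v\in T}\ip{h}{v}-\sqrt d$~\cite{Gor}.
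\item[(F3)] With probability at least $1-e^{-d}$, the number $N_H$ of rows $a_i$ in any halfspace $H$ satisfies $N_H\le2\E N_H+Cd\log n$ and $\E N_H\le2N_H+Cd\log n$~\cite[Section 5.1]{BBL}.
\item[(F4)] For independent uniform signs $\nu_i$ and $\ell\ge1$, the bounds $|\sum_i\nu_iv_i|\le\ell\|v\|_2$ and $|\sum_{i\ne j}\nu_i\nu_jm_{ij}|\le\ell^2\|m\|_F$ each fail with probability at most $2e^{-c_0\ell^2}$~\cite{Ver}.
\item[(F5)] Let $X\in\R^{n\times d}$ have rank $d$, and let $\Pi$ be the projection onto its range. Draw a set $B$ of $d$ rows with probability proportional to $\det(X_B)^2$. Then $i\in B$ with probability $\Pi_{ii}$, and these events are pairwise negatively correlated~\cite{Lyons}.
\end{enumerate}
Here and below, $C$ and $c_0$ denote positive universal constants that may change from line to line.

\section{Main results}
\label{SecMain}

\subsection{A separable barrier}

Fix $\rho\in[d/n,1]$ and $k=\lceil10\log n\rceil$. For $u<1$, write $s=1-u$ and define $\phi$ by $\phi(0)=0$ and
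\[
\phi'(u)=\frac{\rho u+(1-\rho)u_+^k}{s}.
\]
Then $\phi''(u)=w(u)/s^2$, where $w(u)=\rho+(1-\rho)u_+^{k-1}(ks+u)$. Our barrier and its central path are
\[
F(x)=\sum_{i=1}^n\phi(\ip{a_i}{x}),\qquad x(\tau)=\arg\min_x\{F(x)-\tau\ip{c}{x}\},
\]
and $s_i(\tau)=1-\ip{a_i}{x(\tau)}$ are the slacks along the path.

For $\rho=1$ we get $\phi(u)=-\log(1-u)-u$. This is the logarithmic barrier, with the linear correction that makes the path start at the origin. For $\rho=d/n$, nearly tight constraints have constant weight and distant ones have weight about $d/n$. This choice is a separable substitute for the weights of Lee and Sidford~\cite{LS}.

The function $w$ is nondecreasing with values in $[\rho,1]$. For $n$ large, we have
\begin{gather}
\rho u^2\le s\,u\,\phi'(u),\qquad |s\,\phi'(u)|\le|u|\,w(u), \label{EqPhiOne}\\
w(u)\ge s\,\phi'(u)\ge 1/4\quad\text{if } s\le1/k, \label{EqPhiTwo}\\
0\le(\log\phi'')'(u)\le 3k/s. \label{EqPhiThree}
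\end{gather}
The first two lines are immediate. For the third, note that $w'=(1-\rho)k(k-1)u_+^{k-2}s$. Hence $w'/w\le2k$ for $u\ge1/2$, and $w'/w\le k^22^{2-k}n\le k$ for $0\le u\le1/2$.

\subsection{The central path moves slowly}

Given a range parameter $\Theta\ge n$, define
\[
\ell=\log\Theta\qquad\text{and}\qquad L=\frac{\rho n}{d}\,\ell .
\]
Thus $L=\ell$ for the choice $\rho=d/n$, whatever the shape of $A$.

\begin{theorem}[Relative speed of the slacks]
\label{ThmPath}
There are universal constants $c_1>0$ and $C_1$ such that the following holds whenever $d\ge L^{C_1}$. With probability at least $1-e^{-c_1\ell^2}$, the feasible set is bounded and
\[
\max_{1\le i\le n}\Big|\log\frac{s_i(\tau')}{s_i(\tau)}\Big|\le L^{C_1}\log\frac{\tau'}{\tau}+\frac1n
\]
for all $\tau\le\tau'$ such that $\tau\|c\|_*$ and $\tau'\|c\|_*$ lie in $[1/\Theta,\Theta]$.
\end{theorem}

For the logarithmic barrier, the worst-case analysis has $\sqrt n$ in place of $L^{C_1}$. When $\rho=d/n$, the condition on $d$ excludes only polylogarithmic dimensions, for which the bound of~\cite{LS} is already polylogarithmic.

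\subsection{Newton Sketch along the path}

Theorem~\ref{ThmPath} places the next central point in a small box around the current slacks. Outside this box we continue the barrier quadratically, so that one sketch of the Hessian serves the whole stage. This device is taken from Bubeck et al.~\cite{BCLL}; see also the box-constrained Newton method of~\cite{CMTV}.

\medskip
\noindent\textbf{Algorithm 1.} Given $\delta\in(0,1)$, let $\Theta=n^4/\delta$. Draw a sketch $S$, and rescale $c$ so that $c^T(A^TS^TSA)^{-1}c=1$. Start from $x_0=0$ and $\tau_0=n^{-3}$. While $\tau_j<n^2/\delta$, repeat the following stage, and then return the last $x_j$.
\begin{enumerate}
\item Set $\tau_{j+1}=\big(1+1/(100kL^{C_1})\big)\tau_j$, and put $u=Ax_j$ and $s=1-u$.
\item Let $\phi_i$ agree with $\phi$ on the interval of radius $s_i/(40k)$ around $u_i$, and extend it to a $C^2$ function on $\R$ that is quadratic on each side of the interval. Put $F_j(x)=\sum_i\phi_i(\ip{a_i}{x})$.
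\item With a fresh sketch $S$, form $\widehat H=(SX)^T(SX)$, where $X=\diag(\phi''(u_i))^{1/2}A$.
\item Starting from $x_j$, apply $x\mapsto x-\widehat H^{-1}(\nabla F_j(x)-\tau_{j+1}c)$ a total of $\lceil3\ell\rceil$ times. Call the result $x_{j+1}$.
\end{enumerate}

\begin{theorem}[Complexity of the sketched barrier method]
\label{ThmAlg}
Suppose that $d\ge L^{C_1}$. With probability at least $1-e^{-c_2\ell^2}$, where $c_2>0$ is universal, Algorithm~1 returns a feasible point $\widehat x$ with $\ip{c}{\widehat x}\ge(1-\delta)\mathrm{OPT}$. It uses $O(L^{C_1}\ell^2)$ sketched Hessians and $O(L^{C_1}\ell^3)$ gradients. For $\rho=d/n$, its total cost is $(nd+d^\omega)\polylog(n/\delta)$.
\end{theorem}

Each stage consists of matrix products, coordinatewise operations and one inversion. Consequently the algorithm can also be run in polylogarithmic depth on polynomially many processors~\cite{Csa}.

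\begin{corollary}[Exact solution]
\label{CorExact}
Run Algorithm~1 with $\rho=d/n$ and $\delta=n^{-10}$, and suppose that $d\ge(14\log n)^{C_1}$. With probability at least $1-1/n$, the $d$ smallest slacks of its output form the optimal basis of~\eqref{EqLP}. Hence the optimal vertex is found in $\polylog(n)$ iterations and $(nd+d^\omega)\polylog(n)$ operations.
\end{corollary}

\section{Proofs}
\label{SecProofs}

Replacing $a_i$ and $c$ by $\Sigma^{-1/2}a_i$ and $\Sigma^{-1/2}c$ changes neither the slacks nor the algorithm, so we assume $\Sigma=I$. By enlarging $C_1$, we may assume that $n$, and hence $\ell$, exceeds any given constant.

We call a probability \emph{negligible} if it is at most $e^{-c_0\ell^2}$. This property is preserved under square roots and under multiplication by $\Theta^C$. We write $a\lesssim b$ if $a\le L^Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

For a strictly feasible point $x$, put
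\[
u=Ax,\quad s=1-u,\quad w_i=w(u_i),\quad y_i=\phi'(u_i),\quad D=\diag(D_i),\quad D_i=w_i/s_i^2,\quad f=D^{-1/2}y .
\]
We use the norm $\|v\|_w=\max_i|v_i|/\sqrt{w_i}$, which satisfies $\|v\|_w\ge\|v\|_\infty$. By~\eqref{EqPhiOne}, $\|f\|_w\le\|u\|_\infty$.

\subsection{Proof of Theorem~\ref{ThmPath}}

Let $P$ be the projection onto $\range(D^{1/2}A)$. Differentiating $A^Ty=\tau c$ with respect to $\log\tau$ gives $A^TDA\dot x=A^Ty$, and so $D^{1/2}\dot u=Pf$. Therefore
\begin{equation}
\label{EqSpeed}
\max_i|\dot s_i|/s_i=\|Pf\|_w .
\end{equation}
We first record some properties of the polytope, proved in Appendix~\ref{AppGlobal}.

\begin{lemma}
\label{LemGlobal}
Fix a unit vector $\widehat c$. Outside an event of negligible probability, the following hold.
\begin{enumerate}
\item[(a)] The singular values of $A$ lie in $[\sqrt n/3,2\sqrt n]$, and $\sigma_{\min}(A_I)\ge c_0\sqrt n$ for every set $I$ of $n-d$ rows.
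\item[(b)] Every feasible $x$ satisfies $\|x\|_2\le10$, $\ n\bP(1/\|x\|_2)\lesssim d$ and $\sum_iw_i\lesssim d$.
\item[(c)] There is a feasible $x'$ with $\ip{\widehat c}{x'}=t_0$, where $t_0$ is defined by $n\bP(1/t_0)=d/\ell^8$. It satisfies $1\le1/t_0\le\sqrt{2\log n}$.
\item[(d)] If $x$ is strictly feasible and $x'$ is feasible, then $\ip{\nabla F(x)}{x'-x}\le\sum_iw_i+40\rho n$.
\end{enumerate}
\end{lemma}

The core of the proof is a bound at a single point of the path, for a Gaussian objective.

\begin{proposition}
\label{PropPoint}
Fix $\tau\in[\Theta^{-2},\Theta^2]$, and let $b\sim N(0,\tau^2dI_d)$ be independent of $A$. Outside an event of negligible probability, the solution $x$ of $\nabla F(x)=b$ exists and satisfies $\|Pf\|_w\lesssim1$.
\end{proposition}

To deduce the theorem, let $q(r)$ be the probability that the bound of the proposition fails at the point where $\nabla F=rc/\|c\|_2$. By rotation invariance, $\E\,q(\tau\sqrt d\|z\|_2)$ is negligible for each $\tau\in[\Theta^{-2},\Theta^2]$, where $z\sim N(0,I_d)$. We have $1\le\sqrt d\|z\|_2\le\Theta$ with probability at least $1/2$. Integrating over $\log\tau$ thus shows that $\int_{1/\Theta}^{\Theta}q(r)\,dr/r$ is negligible.

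By Markov's inequality, outside a negligible event the bound fails only on a set of values of $\log r$ of measure at most $1/(20n^2)$. On this set, Lemma~\ref{LemGlobal} gives $\|Pf\|_w\le\|f\|_2/\sqrt\rho\le\sqrt n\|u\|_2\le20n$. Integrating~\eqref{EqSpeed} proves the theorem. \qed

\subsection{Proof of Proposition~\ref{PropPoint}}

We distinguish the \emph{hot case} $\tau<L^{K_2}$ from the \emph{cold case} $\tau\ge L^{K_2}$. In the cold case we set
\[
\epsilon=L^{K_1}/\min\{\tau,d\}.
\]
We choose the constant $K_1$ large, then $K_2$ large, and then $C_1$ large; in particular $\epsilon\le1/k$. The exponents hidden in Lemmas~\ref{LemGlobal}, \ref{LemCount} and~\ref{LemMatrix} do not depend on these choices. We also write $\beta=\tau\sqrt d$ and $\tau_+=\max\{\tau,1\}$.

\subsubsection{The law of the matrix given the central point}

Put $t=\|x\|_2$. In an orthonormal basis whose first vector is $x/t$, write $A=[g,G]$ with $g\in\R^n$. Then $u=tg$, so that $s,w,y,D$ and $f$ are functions of $(t,g)$. Define
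\[
\Lambda=\ip{y}{g},\qquad
\Psi=\exp\Big(-\frac{\Lambda^2}{2\beta^2}\Big)\Big(1+\frac{\|y\|_2^2}{\beta^2}\Big)^{-(d-1)/2}.
\]
Each term $y_ig_i$ is nonnegative. As a function of $g_i$, the factor $\Psi$ decreases as $g_i$ moves away from zero in either direction.

Let $\Omega$ be the set where $0<t\le10$, and where $|g_i|\le2\sqrt n$ and $s_i\ge\Theta^{-4}$ for all $i$. Let $\Ev$ be the subset of $\Omega$ on which
\begin{equation}
\label{EqGood}
\Lambda\le2\tau d,\qquad \sum_iw_i\lesssim d,\qquad \|g_I\|_2\ge c_0\sqrt n\ \text{ whenever } |I|=n-d,
\end{equation}
and on which, in the cold case, we also have $1/t\le2\sqrt{\log n}$ and
\begin{equation}
\label{EqShell}
n\int_{r'\le1-th\le r}\gamma(h)\,dh\asymp d\,(r-r')\qquad\text{for } 0\le r'<r\le1/k .
\end{equation}

We claim that $\Ev$ fails with negligible probability. Apply Lemma~\ref{LemGlobal} with $\widehat c=b/\|b\|_2$, and assume that $\tau d/2\le\|b\|_2\le2\tau d$. Then~\eqref{EqGood} holds, since $\Lambda=\ip{b}{x}/t$. If $s_i\le1/k$, then $g_i\ge1/20$, and~\eqref{EqPhiTwo} gives $1/(80s_i)\le y_ig_i\le2\tau d$. Hence $(t,g)\in\Omega$.

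In the cold case, parts (b)--(d) of the lemma give $t\ge\ip{\widehat c}{x}\ge t_0-L^C/\tau\ge t_0(1-1/k)$. Therefore $1/10\le1/t\le2\sqrt{\log n}$ and $n\bP(1/t)\asymp d$. Since $\gamma((1-r)/t)/\gamma(1/t)\in[1,2]$ for $0\le r\le1/k$, we obtain~\eqref{EqShell}.

We now introduce a reference law $\QQ$ for a tuple $(t,g,B,Z,z)$. Here $B$ is a set of $d$ row indices, $Z\in\R^{n\times d}$ has rows $Z_i$, and $z\in\R^d$. Its density is proportional to
\[
\mathbf 1_\Omega\; t^{d-1}\gamma(g)\,\Psi\;\gamma(Z)\gamma(z)\,\det(Z_B)^2\prod_{i\in B}D_i .
\]
Let $M=Z^TDZ$, let $\Pi$ be the projection onto $\range(D^{1/2}Z)$, and put $\pi_i=\Pi_{ii}$. The following properties can be read off from the density.
\begin{enumerate}
\item[(Q1)] The triple $(t,g,B)$ has density proportional to $\mathbf 1_\Omega\,t^{d-1}\gamma(g)\Psi\prod_{i\in B}D_i$.
\item[(Q2)] Given $(t,g,B)$, the vector $z$ and the rows $Z_i$ with $i\notin B$ are independent standard Gaussians. They are independent of $Z_B$, which has density proportional to $\gamma(Z_B)\det(Z_B)^2$.
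\item[(Q3)] Given $(t,g,Z,z)$, the set $B$ is distributed as in (F5) with $X=D^{1/2}Z$.
\item[(Q4)] The law $\QQ$ is invariant under changes of sign of the rows of $Z$.
\end{enumerate}
Put $\alpha=Z^Ty-\beta z$, and let $U\in\R^{d\times(d-1)}$ be an orthonormal basis of $\alpha^\perp$, chosen as a function of $\alpha$. Under $\QQ$, we define $G=ZU$. The next lemma is proved in Appendix~\ref{AppMeasure}.

\begin{lemma}[Change of measure]
\label{LemMeasure}
For every event $\mathcal A\subseteq\Omega$ determined by $(t,g,G)$, we have $\PP(\mathcal A)\le\Theta^C\sqrt{\QQ(\mathcal A)}$.
\end{lemma}

Consequently it suffices to prove the proposition under $\QQ$, on the event $\Ev$. \emph{Lemmas~\ref{LemCount}--\ref{LemZeta} below are asserted on $\Ev$, outside an event of negligible $\QQ$-probability.}

Define
\[
p=D^{1/2}g,\qquad \xi=(I-\Pi)p,\qquad \zeta=D^{1/2}ZM^{-1}\alpha,
\]
and let $\widehat\xi,\widehat\zeta$ be the corresponding unit vectors. They are orthogonal, because $\zeta\in\range(\Pi)$. Since $\ip{D^{1/2}Zv}{\zeta}=\ip{v}{\alpha}$, the projection onto $\range(D^{1/2}G)$ is $\Pi-\widehat\zeta\widehat\zeta^T$. Adjoining the column $p$ gives $P=\Pi-\widehat\zeta\widehat\zeta^T+ee^T$ for a unit vector $e$ in the span of $\widehat\xi$ and $\widehat\zeta$. Hence
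\begin{equation}
\label{EqRankTwo}
\|Pf\|_w\le\|\Pi f\|_w+\big(\|\widehat\xi\|_w+\|\widehat\zeta\|_w\big)\big(|\ip{\widehat\xi}{f}|+|\ip{\widehat\zeta}{f}|\big).
\end{equation}
Random signs will control the first term. For the second, we need to know how the slacks are distributed.

\subsubsection{Slacks and leverage scores}

The following lemma is proved from (Q1) in Appendix~\ref{AppCount}.

\begin{lemma}
\label{LemCount}
\begin{enumerate}
\item[(a)] We have $\|g\|_\infty\le\ell$ and $\min_is_i\gtrsim1/\tau_+$.
\end{enumerate}
In the cold case, with $r_0=1/(4\tau\sqrt\epsilon)$, we also have
\begin{enumerate}
\item[(b)] $\#\{i\notin B: s_i\le r\}\lesssim dr+1$ for all $r\le1/k$;
\item[(c)] $\#\{i\notin B:\epsilon/2\le s_i\le\epsilon\}\gtrsim d\epsilon$;
\item[(d)] $\#\{i\in B: s_i\ge r_0\}\gtrsim d\sqrt\epsilon$.
\end{enumerate}
\end{lemma}

For a set $I$ of indices, put $\mu(I)=\sum_{i\in I}(1-\pi_i)$.

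\begin{lemma}
\label{LemMatrix}
\begin{enumerate}
\item[(a)] We have $\|f\|_w\lesssim\min\{1,\tau\}$, $\ \|f\|_2^2\lesssim d$ and $\|p\|_w\lesssim\tau_+$.
\item[(b)] We have $\|Z_i\|_2^2\lesssim d$, $\ \lambda_{\min}(M)\gtrsim d$ and $\|\xi\|_2^2\gtrsim d$. Every unit vector $v$ in the range of $D^{1/2}[g,Z]$ satisfies $\|v\|_w\lesssim1$. In particular, $\pi_i\lesssim w_i$.
\item[(c)] In the cold case, $\mu\{i:s_i\le r\}\lesssim dr+1$ for $r\le1/k$, and $\mu\{i:\epsilon/2\le s_i\le\epsilon\}\gtrsim d\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{LemCount}(a) gives $s_i\lesssim1$, and hence $D_i\gtrsim\rho$. By~\eqref{EqPhiOne} and~\eqref{EqGood},
\[
2\tau d\ge\Lambda\ge\rho t\sum_ig_i^2/s_i\gtrsim\rho nt\ge dt .
\]
Thus $t\lesssim\min\{1,\tau\}$. The claims follow from $|f_i|\le t|g_i|\sqrt{w_i}$ and $|p_i|=|g_i|\sqrt{w_i}/s_i$.

(b) By (Q2), $\|Z_i\|_2^2$ is chi-square with $d$ or $d+2$ degrees of freedom, because $\det(Z_B)^2$ is homogeneous of degree two in each row.

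Now consider the $n-d\ge2n/3$ rows of $[g,Z]$ outside $B$. If their first column is rescaled to have an independent chi-distributed length, then by rotation invariance their singular values are those of a standard Gaussian matrix with $d+1$ columns. So (F1) and~\eqref{EqGood} give $\sigma_{\min}([g,Z])\ge c_0\sqrt n$. It follows that $\sigma_{\min}^2(D^{1/2}[g,Z])\gtrsim\rho n\ge d$, which yields the bounds on $M$ and $\xi$.

It also follows that $v_i^2\lesssim D_i(g_i^2+\|Z_i\|_2^2)/d\lesssim w_i/s_i^2$. This is $\lesssim w_i$ when $s_i\ge1/k$. When $s_i<1/k$, we have $v_i^2\le1\le4w_i$ by~\eqref{EqPhiTwo}.

(c) Let $I$ be determined by $(t,g)$, and put $N=|I\setminus B|$. Given $(t,g,Z)$, properties (Q3) and (F5) show that $N$ has mean $\mu(I)$ and variance at most $\mu(I)$. The inequalities of Chebyshev and Markov therefore give, for any $a>0$,
\[
\QQ(\Ev,\ \mu(I)>2a+8)\le2\QQ(\Ev,\ N>a),\qquad
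\QQ(\Ev,\ \mu(I)\le a/2)\le2\QQ(\Ev,\ N<a).
\]
Apply these to Lemma~\ref{LemCount}(c), and to Lemma~\ref{LemCount}(b) for the $O(\ell)$ values $r=2^{-j}/k$ above $\Theta^{-4}/2$.
\end{proof}

\subsubsection{Random signs and the two distinguished directions}

By (Q4), we may write $Z=\diag(\nu)\bar Z$, where the signs $\nu_i$ are independent of each other and of $(t,g,\bar Z,z)$. We condition on the latter. Then $\Pi_{ij}=\nu_i\nu_j\bar\Pi_{ij}$, and $M$ and $\pi$ do not depend on $\nu$. Put $R=I-\Pi$, and recall that $\sum_j\Pi_{ij}^2=\pi_i$ and $\sum_jR_{ij}^2=1-\pi_i$.

For any vectors $v,v'$ determined by $(t,g)$, fact (F4) gives the following outside a negligible event. First, $|(\Pi v)_i|\le\pi_i|v_i|+\ell\sqrt{\pi_i}\|v\|_\infty$ for all $i$, and so by Lemma~\ref{LemMatrix}(b),
\begin{equation}
\label{EqLinear}
\|\Pi v\|_w\lesssim\|v\|_w .
\end{equation}
Second,
\begin{equation}
\label{EqQuad}
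\Big|v^TRv'-\sum_i(1-\pi_i)v_iv_i'\Big|\le\ell^2\|v'\|_\infty\Big(\sum_i(1-\pi_i)v_i^2\Big)^{1/2}.
\end{equation}
Third, if $v$ and $v'$ have disjoint supports, then conditioning also on the signs in the support of $v$ gives
\begin{equation}
\label{EqCross}
|v^TRv'|\le\ell\,\|Rv\|_2\|v'\|_\infty .
\end{equation}

\begin{lemma}
\label{LemXi}
We have $\|\xi\|_w\lesssim\tau_+$. In the cold case, $\|\xi\|_2^2\gtrsim d/\epsilon$ and $|\ip{\widehat\xi}{f}|\lesssim\sqrt{d\epsilon}$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{EqLinear} and Lemma~\ref{LemMatrix}(a).

In the cold case, let $J=\{i:s_i<\epsilon/2\}$. Split $p=p_J+p'$ and $f=f_J+f'$, where $p'$ and $f'$ vanish on $J$. Put $V=\sum_i(1-\pi_i)(p_i')^2$. When $\epsilon/2\le s_i\le\epsilon$, we have $|p_i|\ge1/(40\epsilon)$, so Lemma~\ref{LemMatrix}(c) gives $V\gtrsim d/\epsilon$. On the other hand, $\|p'\|_\infty\le2\ell/\epsilon$. Since $d\epsilon\ge L^{K_1}$, it follows for large $K_1$ that $\ell^2\|p'\|_\infty\le\sqrt V/4$. Then~\eqref{EqQuad} and~\eqref{EqCross} yield
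\begin{equation}
\label{EqXiLower}
\|\xi\|_2^2=p^TRp\ge\|Rp_J\|_2^2-\tfrac12\|Rp_J\|_2\sqrt V+\tfrac34V\ge\tfrac12\big(\|Rp_J\|_2^2+V\big).
\end{equation}
This proves the second claim.

For the third, write $\ip{\xi}{f}=\ip{\xi}{Rf_J}+p_J^TRf'+(p')^TRf'$. By~\eqref{EqQuad}, $\|Rf_J\|_2^2\lesssim\mu(J)+1\lesssim d\epsilon$. By~\eqref{EqCross}, the middle term is $\lesssim\|Rp_J\|_2$ in absolute value. By~\eqref{EqQuad}, the last term is, in absolute value,
\[
\lesssim\sqrt V+\sum_{i\notin J}(1-\pi_i)\frac{w_i}{s_i}\lesssim\sqrt V+k\sum_iw_i+\sum_r\frac{dr+1}{r}\lesssim\sqrt V+d .
\]
Here $r$ ranges over the values $2^{-j}/k$ that are at least $\epsilon/2$. Dividing by $\|\xi\|_2$ and using~\eqref{EqXiLower}, we get $|\ip{\widehat\xi}{f}|\lesssim\sqrt{d\epsilon}+1+d/\sqrt V\lesssim\sqrt{d\epsilon}$.
\end{proof}

\begin{lemma}
\label{LemZeta}
We have $\|\zeta\|_w\lesssim\tau$. In the hot case, $\|\zeta\|_2^2\gtrsim d\tau^2$. In the cold case, $\|\zeta\|_2^2\gtrsim d/\epsilon$ and $|\ip{\widehat\zeta}{f}|\lesssim\sqrt{d\epsilon}$.
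\end{lemma}

\begin{proof}
We have $\zeta=\Pi f-\zeta'$, where $\zeta'=\beta D^{1/2}ZM^{-1}z$. Given $(t,g,Z)$, the coordinate $\zeta_i'$ is a centered Gaussian with variance at most $\beta^2\pi_i/\lambda_{\min}(M)\lesssim\tau^2w_i$. Together with~\eqref{EqLinear}, this gives $\|\zeta\|_w\lesssim\tau$.

Next, $\|\zeta\|_2^2=\alpha^TM^{-1}\alpha$, and given $(t,g,Z)$ the vector $\alpha$ is Gaussian with covariance $\beta^2I$. A noncentral chi-square variable stochastically dominates a central one. Hence, outside a negligible event,
\begin{equation}
\label{EqEig}
\text{if $M$ has $N\ge\ell^2$ eigenvalues at most $\kappa$, then }\ \|\zeta\|_2^2\ge\beta^2N/(4\kappa).
\end{equation}
In the hot case $s_i\gtrsim1$, so $\trace M\lesssim d\sum_iw_i\lesssim d^2$. At least $d/2$ eigenvalues are therefore $\lesssim d$, and $\|\zeta\|_2^2\gtrsim d\tau^2$.

In the cold case, use Lemma~\ref{LemCount}(d) to choose a set $B_1\subseteq B$ of size $m\asymp d\sqrt\epsilon$ on which $s_i\ge r_0$. We choose it as a function of $(t,g,B)$. Let $B_2=\{i\notin B:s_i<r_0\}$, and let $B_3$ consist of the remaining indices outside $B$. Since $\epsilon\tau\ge L^{K_1}$ and $d\epsilon\ge L^{K_1}$, we have
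\[
dr_0+1\le2d\sqrt\epsilon/L^{K_1}.
\]
For large $K_1$, Lemma~\ref{LemCount}(b) thus gives $|B_2|\le m/2$, and also $m\ge4\ell^2$. Summing over dyadic ranges of slacks, it further gives
\[
\sum_{i\in B_1\cup B_3}D_i\lesssim\frac m{r_0^2}+k^2\sum_iw_i+\frac{dr_0+1}{r_0^2}\lesssim\frac m{r_0^2}.
\]

Let $W_0\subseteq\R^d$ be the $m$-dimensional orthogonal complement of the rows $Z_i$ with $i\in B\setminus B_1$. Condition on these rows. For $i\in B_3$, the squared length of the projection of $Z_i$ onto $W_0$ is chi-square with $m$ degrees of freedom. For $i\in B_1$, it is chi-square with $m+2$ degrees of freedom, because $\det(Z_B)^2$ is then proportional to the squared determinant of the $m$ projected rows. All these squared lengths are therefore at most $4m$.

Let $W\subseteq W_0$ be the subspace orthogonal to the rows in $B_2$, so that $\dim W\ge m/2$. The compression of $M$ to $W$ has trace at most $4m\sum_{i\in B_1\cup B_3}D_i\lesssim m^2/r_0^2$. By interlacing, $M$ has at least $m/4$ eigenvalues that are $\lesssim m/r_0^2$. Now~\eqref{EqEig} gives
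\[
\|\zeta\|_2^2\gtrsim\beta^2r_0^2=d/(16\epsilon).
\]

Finally, $\zeta_i'$ equals $\nu_i$ times a quantity that does not depend on the signs. So (F4) gives $|\ip{\zeta'}{f}|\lesssim\|\zeta'\|_2\le\|\zeta\|_2+\|f\|_2$. As $0\le\ip{\Pi f}{f}\le\|f\|_2^2\lesssim d$, we conclude that $|\ip{\widehat\zeta}{f}|\lesssim1+d/\|\zeta\|_2\lesssim\sqrt{d\epsilon}$.
\end{proof}

\subsubsection{Completing the proof}

The first term in~\eqref{EqRankTwo} is $\lesssim1$, by~\eqref{EqLinear} and Lemma~\ref{LemMatrix}(a).

In the hot case, Lemmas~\ref{LemMatrix}--\ref{LemZeta} give $\|\widehat\xi\|_w+\|\widehat\zeta\|_w\lesssim1/\sqrt d$. Both inner products in~\eqref{EqRankTwo} are at most $\|f\|_2\lesssim\sqrt d$.

In the cold case, both inner products are $\lesssim\sqrt{d\epsilon}$. Lemma~\ref{LemMatrix}(b) and Lemmas~\ref{LemXi} and~\ref{LemZeta} give
\[
\|\widehat\xi\|_w+\|\widehat\zeta\|_w\lesssim\min\{1,\tau\sqrt{\epsilon/d}\}\lesssim1/\sqrt{d\epsilon}.
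\]
The last step uses $\tau\epsilon=L^{K_1}$ when $\tau\le d$, and $d\epsilon=L^{K_1}$ otherwise.

In both cases $\|Pf\|_w\lesssim1$, and Lemma~\ref{LemMeasure} transfers this conclusion to the original law. \qed

\subsection{Proof of Theorem~\ref{ThmAlg}}

Assume the conclusions of Theorem~\ref{ThmPath} and Lemma~\ref{LemGlobal}, and assume that every sketch satisfies~\eqref{EqSketch}. These fail with negligible probability. After the rescaling, $c^T(A^TA)^{-1}c\in[0.9,1.1]$. This has three consequences:
\begin{itemize}
\item $|\ip{c}{v}|\le1.1\|Av\|_2$ for all $v$;
\item $\mathrm{OPT}\ge0.9$, because the ellipsoid $\{\|Ax\|_2\le1\}$ is feasible;
\item $\|c\|_*\in[\sqrt n/4,3\sqrt n]$, so every $\tau_j$ lies in the range covered by Theorem~\ref{ThmPath}.
\end{itemize}

We show by induction that the slacks of $x_j$ are within a factor $e^{\pm1/n}$ of those of $x(\tau_j)$. At $x(\tau_0)$, inequality~\eqref{EqPhiOne} gives
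\[
\frac{\rho\|u\|_2^2}{21\sqrt n}\le\ip{y}{u}=\tau_0\ip{c}{x(\tau_0)}\le1.1\,\tau_0\|u\|_2 .
\]
So $\|u\|_2\le24n^{-3/2}$, which settles the case $j=0$.

Suppose that the claim holds for $j$. By Theorem~\ref{ThmPath}, the logarithms of the slacks of $x(\tau_{j+1})$ and $x_j$ differ by at most $1/(100k)+2/n\le1/(50k)$. Hence $x(\tau_{j+1})$ lies inside the box of step~2, and so it minimizes $F_j-\tau_{j+1}\ip{c}{\cdot}$.

Put $H=\nabla^2F(x_j)$. By~\eqref{EqPhiThree}, we have $e^{-0.1}H\preceq\nabla^2F_j\preceq e^{0.1}H$ everywhere, and so $\frac34\widehat H\preceq\nabla^2F_j\preceq\frac54\widehat H$. Each update in step~4 therefore reduces the distance to $x(\tau_{j+1})$ in the $\widehat H$-norm by a factor of four. The initial distance in the $H$-norm is at most $\sqrt n$, so the final distance is at most $\Theta^{-3}$. As $w_i\ge1/n$, this gives
\[
|\ip{a_i}{x_{j+1}-x(\tau_{j+1})}|\le\Theta^{-2}(1-\ip{a_i}{x_j})\qquad\text{for all } i,
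\]
which completes the induction.

In particular, the output $\widehat x$ is feasible. If $\tau\ge n^2/\delta$ is the last parameter, then Lemma~\ref{LemGlobal}(d) and the last display give
\[
\mathrm{OPT}-\ip{c}{\widehat x}\le41n/\tau+24\sqrt n\,\Theta^{-2}\le0.9\,\delta\le\delta\,\mathrm{OPT}.
\]
There are $O(kL^{C_1}\ell)$ stages. Each forms and inverts one sketched Hessian, in $O(nd\log n+d^\omega\ell^2)$ operations, and takes $O(\ell)$ steps that cost $O(nd+nk)$ each. \qed

\subsection{Proof of Corollary~\ref{CorExact}}

Normalize $\|c\|_2=1$. When the feasible set is bounded, the optimal vertex $x^*$ is almost surely unique and nondegenerate.

Fix a candidate basis, and condition on its rows and on its being optimal. The other rows are then independent Gaussians conditioned on $\ip{a_j}{x^*}\le1$. Each has slack at most $\eta\le1/2$ with probability at most $C\eta$, whatever the value of $\|x^*\|_2$. Hence all nonbasic slacks exceed $n^{-3}$ with probability at least $1-Cn^{-2}$.

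We next use Borgwardt's shadow bound~\cite{Bor}. As the objective makes one full turn in a fixed plane, the expected number of changes of the optimal vertex is $O(d^3n^{1/(d-1)})$, which here is $O(d^3)$. Put $r=n^{-6}$, and let $z\sim N(0,I_d)$ be independent of $A$. The angle between $c$ and $c+rz$ is at most $\pi r\|z\|_2$. By rotation invariance, these two objectives have different optimal vertices with probability $O(rd^{7/2})$.

If the normal cone at $x^*$ does not contain the ball of radius $r$ around $c$, then they have different optimal vertices with conditional probability at least $\bP(1)$. So the cone contains this ball with probability at least $1-Cn^{-5/2}$. In that case, $\ip{c}{x^*-x}\ge r\|x-x^*\|_2$ for every feasible $x$.

By Theorem~\ref{ThmAlg}, we then have $\|\widehat x-x^*\|_2\le10\delta/r=10n^{-4}$. The slacks of $\widehat x$ and $x^*$ thus differ by at most $20n^{-7/2}<n^{-3}/2$, which identifies the basis. One more linear system gives $x^*$. \qed

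\section{Discussion}
\label{SecDisc}

We have shown that the polynomial factor in the iteration count of the barrier method disappears on Gaussian linear programs. Together with a sketched Hessian, this gives an exact solver whose cost is, up to logarithmic factors, that of reading the input and solving one $d\times d$ linear system.

The result has several limitations. The exponent $C_1$ is large, and we have not tried to optimize it, so the theorem gives no useful numerical prediction. Algorithm~1 recenters accurately and clips the barrier; we do not analyze the primal-dual predictor-corrector methods used in software. For the logarithmic barrier, our bound depends polynomially on $n/d$. The proof also uses the Gaussian law in an essential way, and it assumes equal right-hand sides. It would be interesting to treat other distributions of the rows, and more general separable losses with random designs. Another open question is how much of the improvement survives when a small Gaussian perturbation is added to an arbitrary linear program.

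\appendix

\section{Technical results for Theorem~\ref{ThmPath}}

\subsection{Proof of Lemma~\ref{LemGlobal}}
\label{AppGlobal}

(a) The first claim follows from (F1). For the second, take an $\eta$-net of the unit sphere of size at most $(3/\eta)^{d}\le(3/\eta)^{n/3}$. For a fixed set $I$ and a fixed unit vector $\theta$, we have $\PP(\|A_I\theta\|_2\le3\eta\sqrt n)\le(C\eta)^{2n/3}$. A union bound over the net and over at most $2^n$ sets gives failure probability $(C\eta)^{n/3}$, which is negligible for a small constant $\eta$. Since $\sigma_{\max}(A)\le2\sqrt n$, we obtain $\sigma_{\min}(A_I)\ge\eta\sqrt n$.

(b) Apply (F2) with $T$ the set of nonnegative unit vectors. Since $1/\sqrt2-1/\sqrt3>0.12$, Gaussian concentration gives $\|(A\theta)_+\|_2\ge\sqrt n/10$ for all unit vectors $\theta$. A feasible point has $\|(Ax)_+\|_2\le\sqrt n$, so its norm $t$ is at most $10$. No row lies in the halfspace $\{a:\ip{a}{x}>1\}$, so (F3) gives $n\bP(1/t)\le Cd\log n$.

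Now put $a=\min\{1/t,\sqrt{2\log n}\}$, so that $n\bP(a)\le Cd\log n$. For $v\in[0,1]$, the bound on $\gamma/\bP$ gives $\bP(v/t)\le\bP(va)\le\bP(a)e^{4(1-v)\log n}$. Using (F3) and $v\le e^{-(1-v)}$, we find that
\[
\sum_i(u_i)_+^{k-1}\le Cd\log n+2n\int_0^1(k-1)v^{k-2}\,\bP(v/t)\,dv\le Cd\log n .
\]
Hence $\sum_iw_i\le\rho n+k\sum_i(u_i)_+^{k-1}\lesssim d$.

(c) The scale $t_0$ matches the known size of the optimal value when $n\gg d$~\cite{BOT}. The bounds on $1/t_0$ follow from $1/n\le d/(n\ell^8)\le\bP(1)$.

Condition on the numbers $h_i=\ip{a_i}{\widehat c}$, and let $I=\{i:t_0h_i>1-1/k\}$. Since $\E|I|\le1.5\,d/\ell^8$, we may assume that $|I|\le3d/\ell^8$ and $\|h\|_\infty\le\ell$. Let $v\perp\widehat c$ be the shortest solution of $\ip{a_i}{v}=-t_0h_i$ for $i\in I$. By (F1), $\|v\|_2\le2\ell\sqrt{|I|/d}\le4\ell^{-3}$. For $i\notin I$, the component of $a_i$ orthogonal to $\widehat c$ is independent of $v$, so that $|\ip{a_i}{v}|\le4\ell^{-2}\le1/k$. Thus $x'=t_0\widehat c+v$ is feasible.

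(d) Put $u'=Ax'$, so that the left side is $\sum_iy_i(u_i'-u_i)$. A term with $u_i\ge0$ is at most $y_is_i\le w_i$. A term with $u_i<0$ is at most $\rho(|u_i|+|u_i'|)$. By parts (a) and (b), both $\|u\|_1$ and $\|u'\|_1$ are at most $20n$. \qed

\subsection{Proof of Lemma~\ref{LemMeasure}}
\label{AppMeasure}

For $A$ of full rank, the map $x\mapsto\nabla F(x)=A^Ty$ is injective, with Jacobian determinant $\Delta=\det(A^TDA)$. We change variables from $b$ to $x$, and then use polar coordinates and rotation invariance. On the event that $x$ exists, the triple $(t,g,G)$ then has density proportional to
\[
t^{d-1}\gamma(g)\,\gamma(G)\exp\Big(-\frac{\Lambda^2+\|G^Ty\|_2^2}{2\beta^2}\Big)\Delta
=t^{d-1}\gamma(g)\,\Psi\;\gamma_K(G)\,\Delta .
\]
Here $\gamma_K$ is the density of $d-1$ independent $N(0,K)$ columns, with $K=(I+yy^T/\beta^2)^{-1}$.

Suppose for a moment that $Z$ and $z$ are independent standard Gaussians. Then $Z'=Z-y\alpha^T/(\|y\|_2^2+\beta^2)$ is independent of $\alpha$, and its columns are independent $N(0,K)$ vectors. Therefore $ZU=Z'U$ has density $\gamma_K$. It follows that the original law is the image, under $G=ZU$, of a density proportional to $t^{d-1}\gamma(g)\Psi\,\gamma(Z)\gamma(z)\,\Delta$.

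By the Cauchy--Binet formula, summing the density of $\QQ$ over $B$ gives the same expression on $\Omega$, with $\det M$ in place of $\Delta$. So on $\Omega$, the likelihood ratio is proportional to
\[
Y=\frac{\Delta}{\det M}=\dist^2\big(p,\range(D^{1/2}G)\big)\cdot\frac{\alpha^TM^{-1}\alpha}{\|\alpha\|_2^2}.
\]
Since $\PP(\Omega)\le1$, the Cauchy--Schwarz inequality gives
\[
\PP(\mathcal A)\le\frac{\E_\QQ[Y\mathbf 1_{\mathcal A}]}{\E_\QQ Y}\le\frac{(\E_\QQ Y^2)^{1/2}}{\E_\QQ Y}\sqrt{\QQ(\mathcal A)} .
\]

On $\Omega$, all $D_i$ lie in $[\Theta^{-C},\Theta^C]$. Hence
\[
\Theta^{-C}\,\frac{\dist^2(g_{B^c},\range Z_{B^c})}{\|Z\|_F^2}\le Y\le\Theta^C\trace\big((Z_{B^c}^TZ_{B^c})^{-1}\big).
\]
By (Q2), the trace is a sum of $d$ reciprocals of chi-square variables, each with $n-2d+1\ge5$ degrees of freedom. Thus $\E_\QQ Y^2\le\Theta^C$.

For the lower bound, (Q2) shows that with probability at least $0.9$, the distance is at least $\|g_{B^c}\|_2/2$ and $\|Z\|_F\le n$. For $i\notin B$, the conditional density of $g_i$ given $(t,B)$ and the other coordinates is supported on an interval containing $[-1,0]$, and its logarithm is $\Theta^C$-Lipschitz there. This density is therefore at most $\Theta^C$, and so $\|g_{B^c}\|_2\ge\Theta^{-C}$ with probability at least $0.9$. Thus $\E_\QQ Y\ge\Theta^{-C}$. \qed

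\subsection{Proof of Lemma~\ref{LemCount}}
\label{AppCount}

We condition on $(t,B)$ throughout. In the cold case, we assume that $t$ satisfies the conditions in the definition of $\Ev$. Given the other coordinates, $g_i$ has density proportional to $\gamma(g_i)\Psi$ if $i\notin B$, and to $\gamma(g_i)\Psi D_i$ if $i\in B$. Its support is an interval containing $[-1/20,1/20]$.

\paragraph{Proof of (a).}
Compare the region $g_i>\ell$ with $[0,1/20]$, and the region $g_i<-\ell$ with $[-1/20,0]$. In each comparison, $\Psi$ is smaller on the first region, and $D_i$ varies by a factor of at most $\Theta^C$. So $\QQ(|g_i|>\ell)\le\Theta^C\bP(\ell)$, which is negligible.

Next, on $\Ev$ we have $\|y\|_1\le20\Lambda+\sum_iw_i\lesssim\tau_+d$. Indeed, $g_i\ge1/20$ when $u_i\ge1/2$, and $|y_i|\le w_i$ otherwise. Consider the part of $\Ev$ where $y_i=\|y\|_\infty\ge y^*$, with $y^*=L^C\tau_+$. There $\|y\|_2^2\le y_i\|y\|_1$. If the exponent in $y^*$ is large enough, then halving $y_i$ multiplies $\Psi$ by at least
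\[
\exp\Big(\frac{d-1}{2}\cdot\frac{3y_i^2/4}{\beta^2+y_i\|y\|_1}\Big)\ge e^{\ell^2}.
\]
In the coordinate $y_i$, the conditional density is proportional to $\gamma(g_i)\Psi$ if $i\in B$, and to $\gamma(g_i)\Psi/D_i$ if $i\notin B$. Halving $y_i$ stays inside $\Omega$, and it increases both $\gamma(g_i)$ and $1/D_i$. The part in question therefore has probability at most $2e^{-\ell^2}$. Negative coordinates of $y$ are at least $-1$, so a union bound gives $\|y\|_\infty\le y^*$. By~\eqref{EqPhiTwo}, $s_i\ge\min\{1/k,1/(4y^*)\}$.

\paragraph{Proof of (b).}
Let $i\notin B$. The factor $\Psi$ is smaller on $\{s_i\le r\}$ than on $\{0\le g_i\le1/20\}$. By~\eqref{EqShell}, the conditional probability of $s_i\le r$ given all other coordinates is therefore $\lesssim dr/n$. The count is thus stochastically dominated by a binomial variable with mean $\lesssim dr$. Apply the Chernoff bound at the $O(\ell)$ dyadic values of $r$.

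\paragraph{Proof of (c).}
Call $i\notin B$ \emph{marked} if $\epsilon/2\le s_i\le\epsilon$. A marked index has $y_i\le2/\epsilon$ and $y_ig_i\le\eta:=4\sqrt\ell/\epsilon$.

Fix the other coordinates, and suppose that $\Lambda_{-i}:=\Lambda-y_ig_i$ is at most $3\tau d$. As a function of $g_i$, the factor $\Psi$ takes its maximum $\Psi_0$ at zero. When $i$ is marked,
\[
\log\frac{\Psi_0}{\Psi}\le\frac{3\eta}{\tau}+\frac{\eta^2}{2d\tau^2}+\frac{2}{\epsilon^2\tau^2}\le\log2,
\]
since $\epsilon\tau\ge L^{K_1}$. So $i$ is marked with conditional probability at least $q$, where $q$ is half the Gaussian measure of the marked interval. By~\eqref{EqShell}, $nq\asymp d\epsilon$.

Let $N$ be the number of marked indices, and define $q_j=\QQ(N=j,\ \Lambda\le2\tau d+j\eta)$. For $j\le nq/4$ we have $j\eta\lesssim d$, and hence $j\eta\le\tau d$ for large $K_2$. Let $\mathcal R_i$ be the event that exactly $j$ indices other than $i$ are marked and that $\Lambda_{-i}\le2\tau d+j\eta$. Then
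\[
q\,(n-d-j)\,q_j\le q\sum_{i\notin B}\QQ(\mathcal R_i)\le\sum_{i\notin B}\QQ(\mathcal R_i,\ i\text{ marked})\le(j+1)\,q_{j+1}.
\]
As $n-d-j\ge n/2$, we get $q_j\le q_{j+1}/2$ whenever $j+1\le nq/4$. Consequently,
\[
\QQ(N\le nq/8,\ \Lambda\le2\tau d)\le\sum_{j\le nq/8}q_j\le2^{2-nq/8}.
\]
This is negligible, because $nq\gtrsim d\epsilon\ge L^{K_1}$.

\paragraph{Proof of (d).}
By part (a), we may condition on the event that $y_i\le y^*$ for all $i\in B$. For $i\in B$, the conditional density of $y_i$ given the other coordinates is proportional to $\gamma(g_i)\Psi$, which is nonincreasing on $y_i\ge0$. Hence $y_i\le\tau\sqrt\epsilon$ with conditional probability at least $\tau\sqrt\epsilon/y^*\gtrsim\sqrt\epsilon$. The number of such indices thus stochastically dominates a binomial variable with mean $\gtrsim d\sqrt\epsilon$, and the Chernoff bound applies. Finally, $r_0\le1/k$, so~\eqref{EqPhiTwo} shows that each such index has $s_i\ge r_0$. \qed

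\end{document}
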